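\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\RH}{\mathbb{R}\mathrm{Hom}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\af}{\mathrm{aff}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\newenvironment{pf}{\noindent\textit{Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Affine stacks over a base ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Keywords}: Affine stacks, unipotent group schemes, schematic homotopy types.

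\textbf{MSC}: 14A20, 14F35, 14L15.

\begin{abstract}
To\"en proved that a pointed connected stack over a field is affine if and only if its homotopy sheaves are unipotent affine group schemes. We determine how far this extends over a base ring.

Over a regular ring, a connected stack is affine if and only if it has a flat atlas and unipotent fibres. This criterion fails over every other noetherian ring. Over an arbitrary ring, To\"en's theorem holds for stacks whose homotopy sheaves are flat and finitely presented. For such stacks we also remove the base point and the connectedness assumption.

Two counterexamples show that neither flatness nor finite presentation can be dropped. One of them is an Artin stack of finite type over $\QQ$ with a single point and stabilizer $\Ga^2$.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The aim of this work is to extend the central theorem of \cite{To1}, which recognizes affine stacks from their homotopy sheaves. That theorem assumes that the base is a field and that the stack is pointed and connected. Our results fall into three groups.

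\begin{itemize}
\item We classify connected affine stacks over a regular ring, for instance over $\ZZ$, and show that this classification characterizes regular rings.
\item We prove the theorem over any ring when the homotopy sheaves are flat and finitely presented. We then allow $\pi_0$ to be any noetherian algebraic space.
\item We disprove two natural strengthenings of these statements.
\end{itemize}

\begin{center}\textit{Connected affine stacks}\end{center}

We say that a stack $F$ has \emph{unipotent fibres} if, for every algebraically closed field $K$, every $x\in F(K)$ and every $i>0$, the sheaf $\pi_i(F,x)$ is a unipotent affine group scheme over $K$. Fibres do not detect algebraicity, so we also need the notion of an \emph{atlas}. This is a faithfully flat cover by an affine scheme, in a sense that requires no truncation or finiteness (Def.~\ref{datlas}). Every affine stack has one.

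\begin{thm}[see Thm.~\ref{treg} and Thm.~\ref{tsing}]\label{iA}
For a noetherian ring $k$, the following are equivalent.
\begin{enumerate}
\item The ring $k$ is regular.
\item The connected affine stacks over $k$ are exactly the connected stacks that have an atlas and unipotent fibres.
\end{enumerate}
\end{thm}

\begin{center}\textit{Representable homotopy sheaves}\end{center}

The failure over singular rings is not an obstacle when the homotopy sheaves are reasonable groups.

\begin{thm}[see \S\ref{sconn}]\label{iB}
Let $k$ be any ring and $F$ a pointed connected stack over $k$. Assume that each $\pi_i(F)$ is flat over $k$ and of one of the following types:
\begin{itemize}
\item[(a)] a finitely presented algebraic space;
\item[(b)] a commutative affine group scheme, $k$ being noetherian;
\item[(c)] an affine group scheme, $k$ being regular.
\end{itemize}
Then $F$ is affine if and only if it has unipotent fibres.
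\end{thm}

In particular $BG$ is an affine stack for every flat, finitely presented group $G$ with unipotent fibres, over any ring. The group need not be affine, or even separated.

\begin{thm}[see \S\ref{snonconn}]\label{iC}
Let $F$ be a stack such that $S=\pi_0(F)$ is a noetherian algebraic space. Assume that for every ring $B$, every $x\in F(B)$ and every $i>0$, the sheaf $\pi_i(F,x)$ is a flat, finitely presented algebraic space over $B$. Then $F$ is affine if and only if it has unipotent fibres and $S$ satisfies
\begin{itemize}
\item[(N)] every integral closed subspace $Z\subset S$ carries a global function $f$ whose non-vanishing locus $Z_f$ is a nonempty affine scheme.
\end{itemize}
\end{thm}

\begin{center}\textit{Counterexamples}\end{center}

\begin{thm}[see Prop.~\ref{pex1} and Prop.~\ref{pex2}]\label{iD}
\hfill
\begin{enumerate}
\item There is a flat affine group scheme $G$ over $\QQ[\epsilon]/(\epsilon^2)$ whose special fibre is a product of copies of $\Ga$, and such that $BG$ is not affine.
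\item There is an Artin stack of finite type over $\QQ$, with affine diagonal, which is a square-zero thickening of $B\Ga^2$ and is not affine.
\end{enumerate}
\end{thm}

\begin{center}\textit{Relations with other work}\end{center}

The case of a field is due to To\"en, and we use it as an input. Over $\ZZ$ and $\ZZ_{(p)}$, the stacks $K(G,n)$ were shown to be affine for particular subgroups $G$ of the Witt vectors in \cite{MRT,To2}, using explicit resolutions. Theorem~\ref{iB} needs no such resolution. Nor can it be reduced to the case of unitriangular matrices, since a group with unipotent fibres need not embed in them, even locally \cite{BHM}.

Quasi-coherent complexes on connected affine stacks over a field were described by Lurie \cite[\S4]{Lu} in characteristic zero, and by Mondal and Reinecke \cite[\S2.2]{MR1} in general. Mathew and Mondal \cite{MM} rebuilt the theory over a general base around the notion of coconnective faithful flatness. Proposition~\ref{paff}, the first two criteria of Proposition~\ref{pcrit}, and the proof of \cite[Conj.~3.2.10]{To1} in \S\ref{sgerbe} belong to that circle of ideas. We give proofs of them, but claim no priority.

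Condition (N) is the case of the trivial line bundle in the Nakai--Moishezon criterion of Ito and Olander \cite{IO} for generation of the derived category of a scheme. Lemma~\ref{ldev} is a d\'evissage in the style of \cite{Ne}, and the fibrewise flatness criterion that we deduce from it is known (see \cite{HNS}). Koszul objects and the lifting of $p$-th powers, used in Lemma~\ref{lfin}, are standard tools in the cohomology of finite group schemes.

\bigskip
\textsf{Notations and conventions:}
Stacks are hypercomplete fpqc sheaves of spaces on affine schemes, with the universe conventions of \cite{To1}. Regular rings are noetherian. We write $\OO(X)=\RG(X,\OO)$ and $X_V=X\times_YV$. Complexes are graded cohomologically, and their tensor products are derived unless we say ``termwise''. For a cosimplicial or animated ring $A$, we denote by $D(A)$ the $\infty$-category of modules over the underlying $E_\infty$-ring. Its subcategory $D^{\geq0}(A)$ consists of the \emph{coconnective} modules, those without negative cohomology. An $\OO$-equivalence is a morphism inducing an equivalence on $\OO(-)$.

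We use the following results.
\begin{itemize}
\item[(T1)] \cite[\S2.2, Prop.~2.3.2]{To1} Affine stacks include affine schemes and the $K(\Ga,n)$, and are stable under small limits. The functor $\OO$ is an anti-equivalence from affine stacks to cosimplicial rings. If $\OO(X)$ is small, then $u:X\to X^{\af}=\mathbb{R}\Spec\OO(X)$ is an $\OO$-equivalence, universal among maps to affine stacks.
\item[(T2)] \cite[Thm.~2.4.1, Thm.~2.4.5]{To1} A pointed connected stack over a field is affine if and only if all its homotopy sheaves are unipotent affine group schemes.
\item[(T3)] \cite{MR2} Every stack is the limit of its Postnikov tower.
\end{itemize}
A stack over $k$ is affine over $k$ if and only if it is affine over $\ZZ$, so we do not specify the base.

\section{Reminders and complements on stacks}

This chapter introduces atlases and a condition on quasi-coherent complexes. From these we derive the three criteria for affineness that are used in the sequel.

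\subsection{Atlases}

\begin{df}\label{datlas}
\emph{The class of \emph{flat covers} is the largest class $\mathcal F$ of morphisms of stacks with the following property. For every $X\to Y$ in $\mathcal F$ and every affine scheme $V\to Y$, there are an affine scheme $W$ and a morphism $W\to X_V$ in $\mathcal F$ such that $W\to V$ is faithfully flat. An \emph{atlas} of $X$ is a flat cover $U\to X$ by an affine scheme.}
\end{df}

The largest class exists because a union of classes with this property again has it. To prove that certain morphisms are flat covers, it suffices to exhibit one such class containing them. For example, the quasi-compact quasi-separated \'etale surjections of algebraic spaces form such a class, and so do the faithfully flat maps of affine schemes.

\begin{lem}\label{lcov}
\hfill
\begin{enumerate}
\item Flat covers are epimorphisms, and are stable under base change and composition. A flat cover between affine schemes is faithfully flat.
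\item Let $V\to Y$ be an epimorphism from an affine scheme. If $X_V$ has an atlas that is faithfully flat over $V$, then $X\to Y$ is a flat cover.
\item Stacks with an atlas are stable under fibre products.
\end{enumerate}
\end{lem}

\begin{pf}
(1) The first claim is clear. Base changes of flat covers form a class with the defining property, and so do their finite composites, by induction on the length. Given a flat cover $W_1\to W_0$ of affine schemes, the definition produces a tower $(W_i)$ in which each $W_{i+2}\to W_i$ is faithfully flat. Its limit is faithfully flat over both $W_0$ and $W_1$, so $W_1\to W_0$ is faithfully flat.

(2) Let $U\to X_V$ be the atlas, and let $T\to Y$ be an affine scheme. Choose a faithfully flat affine $T'\to T$ that lifts to $V$. Then $U\times_VT'\to X_T$ is a flat cover whose source is faithfully flat over $T$.

(3) Let $U,V,W$ be atlases of $X,Y,Z$. After refining $U$, we may assume that $U\to Z$ factors through $W$. Let $T$ be an atlas of $W\times_ZV$, which exists because this is a flat cover of $V$. Then $U\times_WT$ is an atlas of $X\times_ZY$.
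\end{pf}

A stack with an atlas is called \emph{flat} over a ring $k$ if its atlas is. This is independent of the atlas, since any two are dominated by a third.

\begin{lem}\label{lflat}
A connected stack $X$ over $k$ that has an atlas is flat over $k$.
\end{lem}

\begin{pf}
There is an epimorphism $\Spec k'\to X$ with $k'$ faithfully flat over $k$. If $U$ is an atlas of $X$, then $U\times_X\Spec k'$ has an atlas $W$ that is flat over $k'$. The map $W\to U$ is an fpqc epimorphism, so $\OO(U)\to\OO(W)$ is universally injective. A pure submodule of a flat $k$-module is flat.
\end{pf}

By Lemma~\ref{lcov}, an atlas $U\to X$ extends to a semi-simplicial hypercover $U_\bullet\to X$ by affine schemes with faithfully flat faces. Thus $\OO(X)$ is small, and the $\infty$-category of quasi-coherent complexes is $D(X)=\lim D(U_\bullet)$. We have the usual consequences.
\begin{itemize}
\item $D(X)$ has a $t$-structure for which pullback to $U$ is $t$-exact and conservative.
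\item $\RG(X,-)$ is left $t$-exact. It commutes with filtered colimits in $D^{\geq0}(X)$, and on $D^+(X)$ it commutes with tensoring by a complex of finite Tor-dimension over a base ring.
\item Direct images of bounded below complexes commute with base change along an atlas.
\end{itemize}
In Chapter~3 we also meet some quasi-compact quasi-separated derived Artin stacks with bounded structure sheaf. They have such hypercovers by spectra of bounded animated rings, and the next paragraph applies to them unchanged.

\subsection{Eilenberg--Moore stacks}

Let $X$ have an atlas, and put $A=\OO(X)$. The functor $\RG:D(X)\to D(A)$ has the left adjoint $a^*=\OO\otimes_A-$.

\begin{df}
\emph{The stack $X$ is \emph{Eilenberg--Moore}, or \emph{EM}, if it has an atlas and satisfies the following two conditions.
\begin{itemize}
\item[(E1)] For $N\in D^{\geq0}(X)$, the counit $a^*\RG(N)\to N$ is an equivalence.
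\item[(E2)] For $M\in D^{\geq0}(A)$, we have $a^*M\in D^{\geq0}(X)$, and the unit $M\to\RG(a^*M)$ is an equivalence.
\end{itemize}}
\end{df}

The objects satisfying (E1), and those satisfying (E2), are stable under extensions and filtered colimits. On an EM stack, every nonzero object $N$ of the heart has a nonzero section. Indeed, otherwise $N=a^*\RG(N)$ would lie in $D^{\geq1}(X)$.

\begin{lem}\label{lcomp}
Let $f:X\to Y$ be a morphism and $V\to Y$ an atlas. If $Y$ and $X_V$ are EM, then so is $X$.
\end{lem}

\begin{pf}
An atlas of $X_V$ is an atlas of $X$. Put $\mathcal A=f_*\OO$. By (E1) for $Y$, we have $\mathcal A=\OO_Y\otimes_{\OO(Y)}\OO(X)$. The adjunction for $X$ is therefore a composite
$$D(\OO(X))\rightleftarrows\mathrm{Mod}_{\mathcal A}(D(Y))\rightleftarrows D(X).$$
On underlying objects, the first adjunction is the one for $Y$. After pullback to $V$, the second becomes the one for $X_V$ on bounded below objects, by base change. Both satisfy (E1) and (E2), so the composite does too.
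\end{pf}

\begin{lem}\label{ldev}
Let $R$ be a noetherian ring. Let $\mathcal C$ be $D(X)$ for a stack $X$ over $R$ with an atlas, or $D(A)$ for an $R$-algebra $A$. Then $\mathcal C^{\geq0}$ is generated, under extensions and filtered colimits, by those of its objects that are modules over some residue field $\kappa(\pp)$ of $R$.
\end{lem}

\begin{pf}
Suppose not. Choose an ideal $\mathfrak a$ that is maximal among those for which some $R/\mathfrak a$-module $M\in\mathcal C^{\geq0}$ is not so generated, and put $\bar R=R/\mathfrak a$. For $\mathfrak b\supsetneq\mathfrak a$, the object $\RH_{\bar R}(R/\mathfrak b,M)$ is a coconnective $R/\mathfrak b$-module, so it is generated.

If $\mathfrak a$ is not prime, then $\bar R$ is an extension of two modules $R/\mathfrak b$ of this kind, and $M$ is generated. If $\mathfrak a$ is prime, use the triangle
$$\colim_{f\neq0}\RH_{\bar R}(\bar R/f,M)\longrightarrow M\longrightarrow M\otimes_{\bar R}\kappa(\mathfrak a).$$
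Again $M$ is generated, which is a contradiction.
\end{pf}

\begin{prop}\label{ploc}
Let $X$ be a stack with an atlas, flat over a noetherian ring $R$. Assume that for each prime $\pp$ there is a factorization $R\to R'\to\kappa(\pp)$ through a bounded animated ring $R'$, such that
$$\OO(X)\otimes_RR'\simeq\OO(X_{R'})$$
and $X_{R'}$ is EM. Then $X$ is EM. The displayed condition is automatic if $R'$ has finite Tor-dimension over $R$.
\end{prop}

\begin{pf}
The categories $D(X_{R'})$ and $D(\OO(X_{R'}))$ are the categories of $R'$-modules in $D(X)$ and $D(\OO(X))$. The forgetful functors commute with $a^*$ and $\RG$, and they detect coconnectivity. So (E1) and (E2) hold for coconnective $R'$-modules, and in particular for coconnective $\kappa(\pp)$-modules. Now apply Lemma~\ref{ldev}.
\end{pf}

\subsection{The case of affine stacks}

\begin{prop}\label{paff}
Every affine stack has an atlas and is EM.
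\end{prop}

\begin{pf}
Call a morphism of affine stacks \emph{cellular} if it is the limit of a transfinite tower of base changes of the maps $\Spec\ZZ\to K(\Ga,n)$, $n\geq1$. By (T1), $\OO$ turns the limit of such a tower into a filtered colimit. Starting from an affine stack $Y$, kill the classes of $H^{>0}(Y,\OO)$ one after another, and repeat this countably many times. We obtain a cellular map $V\to Y$ with $\OO(V)$ discrete, so that $V$ is an affine scheme.

For an ideal $I\subset B$, the space $K(I,n)$ is connected when $n\geq1$. Hence cellular maps have the right lifting property with respect to closed immersions of affine schemes, including $\emptyset\to\Spec B$. A cellular map of affine schemes therefore has a section and is a retract of a relative affine space, so it is faithfully flat. It follows that cellular maps form a class as in Definition~\ref{datlas}. In particular $V\to Y$ is an atlas.

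\begin{lem}\label{lKa}
The stack $K(\Ga,n)$ over $\ZZ$ is EM for $n\geq1$.
\end{lem}

\begin{pf}
By Proposition~\ref{ploc}, we may work over a field $K$. Put $A=\OO(K(\Ga,n))$, so that $H^0(A)=K$. For $M\in D^{\geq i}(A)$, the cone of $A\otimes_KH^i(M)[-i]\to M$ lies in $D^{\geq i}(A)$, and the map from $M$ to this cone kills $H^i$. Iterating countably many times, we reach $D^{\geq i+1}(A)$.

Doing this for $i=0,1,\dots$ shows that every $M\in D^{\geq0}(A)$ is obtained from the $A[-i]$, $i\geq0$, by extensions and filtered colimits. This gives (E2). The heart of $D(K(\Ga,n))$ consists of the representations of $\pi_1$, which is unipotent. So $\RG$ is conservative on $D^+$, and (E1) follows from the triangle identity.
\end{pf}

We now claim that a cellular map $q:Y'\to Y$ has the following properties.
\begin{itemize}
\item[(i)] $\OO(Y')\otimes_{\OO(Y)}\RG(Y,N)\simeq\RG(Y',q^*N)$ for $N\in D^+(Y)$.
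\item[(ii)] For $M\in D^{\geq0}(\OO(Y))$, the cone of $M\to\OO(Y')\otimes_{\OO(Y)}M$ is coconnective.
\end{itemize}
First let $q$ be the base change of $s:\Spec\ZZ\to K=K(\Ga,n)$ along $g:Y\to K$. By base change and Lemma~\ref{lKa},
$$\RG(Y',q^*N)=s^*g_*N=\ZZ\otimes_{\OO(K)}\RG(Y,N).$$
Taking $N=\OO$ gives $\OO(Y')=\ZZ\otimes_{\OO(K)}\OO(Y)$, and (i) follows. For (ii), write $M=\RG(K,L)$ with $L\in D^{\geq0}(K)$. The map in question is $\RG(K,L)\to s^*L$, which is injective on $H^0$.

Both properties are stable under composition. At limit ordinals we need $\RG(\lim Y_\alpha,N)=\colim\RG(Y_\alpha,N)$. Using a hypercover of $Y$ and truncating $N$, we reduce to the case where $Y$ is an affine scheme and $N$ is a module. The formula then follows from (T1), applied to the tower of affine stacks $Y_\alpha\times_Y\Spec(\OO(Y)\oplus N)$. This proves the claim.

Apply the claim to $V\to Y$. Property (i) is (E1). Property (ii) shows that $a^*$ preserves coconnective objects and is conservative on $D^+(\OO(Y))$. The triangle identity then gives (E2).
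\end{pf}

\subsection{Three criteria for affineness}

\begin{lem}\label{lu}
If $X$ is EM, then $u:X\to X^{\af}$ is a flat cover, and every base change of $u$ is an $\OO$-equivalence.
\end{lem}

\begin{pf}
Let $V$ be an atlas of $Y=X^{\af}$. Since $Y$ is EM and $u$ is an $\OO$-equivalence, we have $u_*\OO=\OO$. Hence $\OO(X_V)=\OO(V)$. The base change of $X_V\to X$ to an atlas of $X$ is an affine stack, so $X_V$ is EM by Lemma~\ref{lcomp}.

Let $U$ be an atlas of $X_V$, and let $M$ be a discrete $\OO(V)$-module. By (E2), $\OO(U)\otimes_{\OO(V)}M$ is discrete and $\RG(X_V,a^*M)=M$. Thus $U\to V$ is faithfully flat, and $u$ is a flat cover by Lemma~\ref{lcov}.

Taking for $M$ an algebra shows that $X_T\to T$ is an $\OO$-equivalence for every affine scheme $T$ over $V$. Every stack over $Y$ is a colimit of such schemes $T$, and colimits commute with base change.
\end{pf}

\begin{prop}\label{pcrit}
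A stack $X$ is affine in each of the following cases.
\begin{enumerate}
\item There are a morphism $X\to Y$ to an affine stack and an epimorphism $V\to Y$ from an affine scheme, such that $X_V$ is an affine stack.
\item $X$ is EM, and $U\times_XU$ is an affine stack for some atlas $U$.
\item $X$ is EM and flat over a noetherian ring $R$, and all the $X_{\kappa(\pp)}$ are affine.
\end{enumerate}
\end{prop}

\begin{pf}
(1) Some atlas of $Y$ lifts to $V$, so we may assume that $V$ is an atlas. Then $X$ is EM by Lemma~\ref{lcomp}. By Lemma~\ref{lu}, $X_V\to(X^{\af})_V$ is an $\OO$-equivalence of affine stacks, hence an equivalence. So $u$ is an equivalence.

(2) Put $Y=X^{\af}$. By Lemma~\ref{lu}, $U$ is also an atlas of $Y$. Apply (E1) to the direct image of $\OO_U$ on $X$ and on $Y$. It shows that $U\times_XU$ and $U\times_YU$ both have cohomology $\OO(U)\otimes_{\OO(X)}\OO(U)$. The natural map between these affine stacks is therefore an equivalence. Thus $u$ is a monomorphism, and it is also an epimorphism.

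(3) By Lemma~\ref{lu}, $X^{\af}$ is flat over $R$ and $u$ is an equivalence on each fibre. We show that any morphism $f:X\to Y$ of $R$-flat stacks with atlases that is an equivalence on fibres is a flat cover.

Choose atlases $\Spec B\to Y$ and $\Spec C\to X_{\Spec B}$. Both rings are flat over $R$, and each $B_{\kappa(\pp)}\to C_{\kappa(\pp)}$ is faithfully flat by Lemma~\ref{lcov}. So $C\otimes_B-$ sends coconnective $\kappa(\pp)$-modules in $D(B)$ to coconnective objects. By Lemma~\ref{ldev}, it preserves all coconnective objects. Hence $B\to C$ is flat, and then faithfully flat, and $f$ is a flat cover.

It follows that $X\times_YX$ is flat over $R$, so the diagonal of $f$ satisfies the same hypotheses as $f$. By induction, all iterated diagonals of $f$ are epimorphisms. By hypercompleteness, $f$ is an equivalence.
\end{pf}

\section{Connected affine stacks}

We prove the two implications of Theorem~\ref{iA}, and then record an application of Proposition~\ref{paff} to affine $\infty$-gerbes.

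\subsection{Regular rings}

\begin{thm}\label{treg}
Let $k$ be a regular ring.
\begin{enumerate}
\item A stack with an atlas, flat over $k$, is affine if and only if all its fibres over residue fields are affine.
\item A connected stack over $k$ is affine if and only if it has an atlas and unipotent fibres.
\end{enumerate}
\end{thm}

\begin{pf}
The conditions are necessary, over any ring, by (T1), (T2) and Proposition~\ref{paff}.

(1) Each $\kappa(\pp)$ has finite Tor-dimension over $k$, and affine fibres are EM. So the stack is EM by Proposition~\ref{ploc}, and affine by Proposition~\ref{pcrit}(3).

(2) The stack $F$ is flat by Lemma~\ref{lflat}. Since it is connected, it has a point over some algebraically closed extension $K$ of each $\kappa(\pp)$. Then $F_K$ is affine by (T2), and $F_{\kappa(\pp)}$ is affine by Proposition~\ref{pcrit}(1). Now apply (1).
\end{pf}

\subsection{Singular rings}

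\begin{thm}\label{tsing}
Over any noetherian ring $k$ that is not regular, there is a pointed connected stack with an atlas and unipotent fibres that is not affine.
\end{thm}

\begin{pf}
For a chain complex $P=(\dots\to P_1\to P_0)$ of finite free $k$-modules, let $\VV(P)$ be the stack sending $B$ to the Dold--Kan space of $P\otimes_kB$. Every map from an affine scheme $V$ to $\VV(P)$ lifts to the affine space $\VV(P_0)$. The base change of $\VV(P_0)\to\VV(P)$ to $V$ is then $V\times\VV(P')$, where $P'=(P/P_0)[-1]$. So the base changes of all the maps $\VV(P_0)\to\VV(P)$ form a class as in Definition~\ref{datlas}, and these maps are atlases.

Choose $\pp$ with $k_\pp$ singular. Let $P$ be a resolution of $k/\pp$ by finite free modules with $P_0=k$, and put $F=\VV(P[1])$. This stack is pointed and connected, and its homotopy sheaves over a field are vector groups.

Suppose that $F$ is affine. After localizing at $\pp$, we may assume that $k$ is local and that $P$ resolves the residue field $\kappa$. Put $C=\Hom_k(P,k)$. For a module $M$, the fibre of $F(k\oplus M)\to F(k)$ is $\Omega^\infty(P\otimes M[1])$. There is a natural map
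$$\beta_M:P\otimes M=\Hom_k(C,M)\longrightarrow\RH_k(C,M),$$
which is an equivalence when $M$ is injective.

Let $\kappa\to I^\bullet$ be a cosimplicial injective resolution. The cosimplicial ring $k\oplus\kappa$ is the homotopy limit of the $k\oplus I^n$. As $F$ is affine, it follows that $F(k\oplus\kappa)=\lim F(k\oplus I^\bullet)$. Hence $\Omega^\infty(\beta_\kappa[1])$ is an equivalence. In particular the map $C\to C^0=k\to\kappa$ is nonzero in $D(k)$.

By adjunction, $C\otimes_k\kappa\to\kappa$ is nonzero in $D(\kappa)$, so it is nonzero on $H^0$. Let $P_{\leq n}$ denote the stupid truncations of $P$. We have
$$C\otimes_k\kappa=\colim_nC\otimes_kP_{\leq n}=\colim_n\RH_k(\kappa,P_{\leq n}),$$
and on $H^0$ our map is composition with $P_{\leq n}\to\kappa$. So $\kappa$ is a retract of some perfect complex $P_{\leq n}$. By Serre's theorem $k$ is regular, which is a contradiction.
\end{pf}

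\subsection{Affine $\infty$-gerbes}\label{sgerbe}

The following is \cite[Conj.~3.2.10]{To1}.

\begin{cor}
Let $F$ be a pointed connected stack over a field. If $\Omega F$ is affine, then $F$ is a schematic homotopy type.
\end{cor}

\begin{pf}
Put $A=\OO(\Omega F)$ and $H=H^0(A)$. By \cite[Lem.~3.2.8, Thm.~3.2.9]{To1} and their proofs, each $H^n(A)$ is free over $H$, the $\pi_i(F)$ are unipotent affine group schemes for $i>1$, and $\pi_1(F)\to\Spec H$ is a monomorphism.

Let $\Spec B$ be an atlas of $\Omega F$. For a nonzero discrete $H$-module $M$, the $A$-module $A\otimes_HM$ is coconnective and nonzero. By (E2), so is $B\otimes_HM$. Hence $B$ is faithfully flat over $H$, and $\pi_1(F)=\Spec H$ is an affine group scheme. We conclude by \cite[Thm.~3.2.4]{To1}.
\end{pf}

\section{Representable homotopy sheaves}

Over a singular ring, the cohomology of a flat stack need not commute with passage to the fibres. The work in this chapter consists in overcoming this for the stacks $K(G,n)$. Theorems~\ref{iB} and~\ref{iC} then follow by Postnikov induction.

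\subsection{Eilenberg--MacLane stacks}

\begin{thm}\label{tK}
Let $G$ be a flat group over a ring $k$, of one of the types (a), (b), (c) of Theorem~\ref{iB}, whose fibres are unipotent affine group schemes. Let $n\geq1$, and assume that $G$ is commutative if $n>1$. Then $K(G,n)$ is affine.
\end{thm}

\begin{pf}
Put $X=K(G,n)$. By Lemma~\ref{lcov}(2) and induction on $n$, the base point $\Spec k\to X$ is an atlas. Type (c) thus follows from Theorem~\ref{treg}.

For type (a) we may assume that $k$ is noetherian. Indeed, $G$ descends to a flat finitely presented group over a finitely generated subring $k_0$, commutative if $G$ is. A closed embedding of a fibre into a unitriangular group spreads out over a nonempty open subset of the closure of the point. So the locus of unipotent fibres in $\Spec k_0$ is ind-constructible. It contains the image of $\Spec k$, and hence the image of the spectrum of some larger finitely generated subring \cite[IV, 8.3.4]{EGA}.

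The fibres of $X$ are affine by (T2). By Proposition~\ref{pcrit}(3), it remains to show that $X$ is EM. Fix a prime $\pp$, and put $R=k_\pp$ and $\kappa=\kappa(\pp)$. Choose generators $x_1,\dots,x_r$ of the maximal ideal, with $x_1=p$ if $\kappa$ has characteristic $p>0$. Let
$$R'=R\otimes_{\ZZ[t_1,\dots,t_r]}\ZZ$$
be the animated Koszul algebra, where $t_i$ maps to $x_i$ in $R$ and to $0$ in $\ZZ$. It is perfect over $R$. We have $\pi_0R'=\kappa$, and $\pi_*R'$ is finite-dimensional over $\kappa$. In particular $\OO(X)\otimes_kR'=\OO(X_{R'})$. By Proposition~\ref{ploc}, applied with $\kappa$ or with $R'$, it suffices to prove one of the following.
\begin{itemize}
\item[($\alpha$)] The map $\OO(X_{R'})\otimes_{R'}\kappa\to\OO(X_\kappa)$ is an equivalence.
\item[($\beta$)] The stack $X_{R'}$ is EM.
\end{itemize}
Both can be checked after a faithfully flat extension of $R$, the second by Lemma~\ref{lcomp}. So we may assume that $\kappa$ is algebraically closed \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. There are three cases.

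\medskip
\textit{First case: $G$ is commutative.} We prove ($\alpha$), starting with Artinian rings.

\begin{lem}\label{lart}
Let $R$ be an Artinian local ring with algebraically closed residue field $\kappa$. Let $G$ be a flat commutative affine group scheme over $R$ with $G_\kappa$ unipotent. Then $\OO(K(G,n))\otimes_R\kappa\simeq\OO(K(G_\kappa,n))$.
\end{lem}

\begin{pf}
For a free module $V$, let $\Gamma(V)=\bigoplus_j\Gamma^j(V)$ be the coalgebra of symmetric tensors. It is the cofree conilpotent cocommutative coalgebra on $V$.

There is an exact sequence $0\to P'\to P\to G_\kappa\to0$ of commutative unipotent groups such that $\OO(P)\simeq\Gamma(V_\kappa)$ and $\OO(P')\simeq\Gamma(W_\kappa)$ as coalgebras. In characteristic zero, $G_\kappa$ is a product of copies of $\Ga$, and we take $P=G_\kappa$. In characteristic $p$, we use the anti-equivalence between commutative unipotent affine groups and Dieudonn\'e modules on which the Verschiebung is locally nilpotent \cite[V, \S1, 4.3]{DG}. Embed the module of $G_\kappa$ in an injective object of this category, on which the Verschiebung is surjective. This gives $P$ with injective Verschiebung, and its subgroup $P'$ has the same property. Their Cartier duals are connected formal groups whose Frobenius is an epimorphism. The algebras of such formal groups are power series rings, possibly in infinitely many variables \cite[I, \S9]{Fo}, as required.

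The coalgebra $C=\OO(G)$ is free as an $R$-module. It is conilpotent: an iterated reduced coproduct of any element has coefficients in the maximal ideal, and iterating further gives coefficients in all its powers. Lift $V_\kappa$ and $W_\kappa$ to free $R$-modules $V$ and $W$. By cofreeness, $\OO(G_\kappa)\to\OO(P)$ lifts to a map of coaugmented coalgebras $\iota:C\to\Gamma(V)$. It is injective with free cokernel, since it is injective modulo the maximal ideal.

The linear map $\Gamma(V_\kappa)/\OO(G_\kappa)\to W_\kappa$ defining $\OO(P)\to\OO(P')$ lifts to $\Gamma(V)/C\to W$. This yields a coalgebra map $\pi:\Gamma(V)\to\Gamma(W)$ with $\pi\iota$ trivial. The cobar construction of $\pi$ is a cosimplicial coalgebra under $C$,
$$C\longrightarrow E^\bullet,\qquad E^m=\Gamma(V)\otimes\Gamma(W)^{\otimes m}=\Gamma(V\oplus W^m).$$
Over $\kappa$, this is the \v{C}ech resolution of the torsor $P\to G_\kappa$. Its terms are flat, so it is also a resolution over $R$.

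Let $S=\Delta^n/\partial\Delta^n$. The stack $K(G,n)$ is the realization of the simplicial scheme $m\mapsto G^{S_m\setminus*}$. So $\OO(K(G,n))$ is computed by the cosimplicial module $T(C)^m=C^{\otimes(S_m\setminus*)}$, which depends only on the coaugmented coalgebra $C$. Let $Q$ be the diagonal of $T(E^\bullet)$. By Eilenberg--Zilber, $T(C)\to Q$ is a quasi-isomorphism, both over $R$ and after termwise reduction to $\kappa$.

We have $Q^m=\Gamma(L^m)$, where $L^m=(V\oplus W^m)\otimes R^{S_m\setminus*}$ is the module of primitive elements. The cosimplicial operators are maps of coaugmented coalgebras. They therefore preserve the filtration by the $\bigoplus_{i\leq j}\Gamma^i$, and the graded pieces are the cosimplicial modules $\Gamma^j(L^\bullet)\subset(L^\bullet)^{\otimes j}$.

The normalization of $L^\bullet$ lies in degrees $\leq n+1$, so that of $\Gamma^j(L^\bullet)$ lies in degrees $\leq j(n+1)$. Thus the normalization of $Q$ is an increasing union of bounded complexes of flat modules. Its termwise tensor product with $\kappa$ therefore computes the derived one.
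\end{pf}

Return to the local ring $R$. Let $K_j$ be the Koszul algebra on $x_1^j,\dots,x_r^j$, so that $K_1=R'$, and put $R_j=\pi_0K_j$. As $R$ is noetherian, the tower $(\pi_iK_j)_j$ is pro-zero for $i>0$. Each $\tau_{\leq i}K_j\to\tau_{\leq i-1}K_j$ is, functorially in $j$, a base change of $R_j\to R_j\oplus\pi_iK_j[i+1]$, so it is a pro-equivalence. Hence $K_j\to R_j$ is a pro-equivalence, and $R\to R'$ factors through some Artinian ring $R_j$.

Over $R_j$, the group $G$ is a thickening of $G_\kappa$, so it is an affine scheme and Lemma~\ref{lart} applies. The $R_j$-module $R'$ is a finite extension of shifts of $\kappa$. We thus get $\OO(X_{R'})=\OO(X_{R_j})\otimes_{R_j}R'$, and ($\alpha$) follows from the lemma.

\medskip
\textit{Second case: type (a), $n=1$, and $\kappa$ has characteristic zero.} Here $G_\kappa$ is an iterated extension of finitely many copies of $\Ga$, so $\OO(X_\kappa)$ is bounded. Hence so is $\OO(X_{R'})$. For an $R'$-module $M$, let $T(M)$ be the cone of
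$$\OO(X_{R'})\otimes_{R'}M\longrightarrow\RG(X_{R'},\OO\otimes_{R'}M).$$
Then $T(\kappa)$ is bounded above and $T(R')=0$. The fibre of $R'\to\kappa$ is a finite extension of modules $\kappa[i]$ with $i\geq1$. So $T(\kappa)$ is a finite extension of objects $T(\kappa)[i]$ with $i\geq2$. This forces $T(\kappa)=0$, which is ($\alpha$).

\medskip
\textit{Third case: type (a), $n=1$, and $\kappa$ has characteristic $p$.} We prove ($\beta$). Since $x_1=p$, the ring $R'$ is an animated $\mathbb F_p$-algebra, even if $R$ has mixed characteristic. Let $\varphi$ be its Frobenius. As $\kappa$ is perfect, the projection $\rho:R'\to\kappa$ has a unique section $\sigma$.

Frobenius vanishes on higher homotopy groups \cite[Prop.~11.6]{BS}, so $\colim_\varphi R'=\kappa$. The $\kappa$-algebra $R'$ is almost finitely presented, and this colimit is uniformly truncated. The maps $\mathrm{id}$ and $\sigma\rho$ agree in the colimit, and therefore $\varphi^e\simeq\varphi^e\sigma\rho$ for some $e$.

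The $e$-th relative Frobenius is thus a homomorphism $G_{R'}\to G_\kappa^{(p^e)}\times_\kappa R'$. A sufficiently high further Frobenius of $G_\kappa^{(p^e)}$ lands in the reduced subgroup $H$ of its target. Composing, we obtain a homomorphism
$$\psi:G_{R'}\longrightarrow H\times_\kappa R',$$
where $H$ is a smooth unipotent group over $\kappa$. The map $\psi_\kappa$ is surjective with finite kernel, so it is faithfully flat. Both groups are flat over $R'$ and $\pi_0R'=\kappa$, so $\psi$ is faithfully flat as well. Its kernel $N$ is finite and flat over $R'$.

The stack $BH\times_\kappa R'$ is EM by (T2), Proposition~\ref{paff} and Lemma~\ref{lcomp}. The base change of $X_{R'}\to BH\times_\kappa R'$ to the atlas $\Spec R'$ is $BN$. By Lemma~\ref{lcomp}, the following lemma finishes the proof.

\begin{lem}\label{lfin}
If $N$ is a finite flat group over $R'$ with $N_\kappa$ unipotent, then $Z=BN$ is EM.
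\end{lem}

\begin{pf}
Put $A=\OO(Z)$. Let $s:\Spec R'\to Z$ be the base point, and let $E$ be the vector bundle $s_*\OO$. We have $D(Z_\kappa)=D(\Lambda)$, where $\Lambda=\OO(N_\kappa)^\vee$ is a finite-dimensional local self-injective algebra.

The algebra $H^*(Z_\kappa,\OO)$ is finitely generated \cite[Thm.~1.1]{FS}. So it is finite over a subalgebra generated by classes $y_1,\dots,y_m$ of positive even degree. The map $R'\to\kappa$ is a finite composite of square-zero extensions. At each step, the obstruction to lifting a cohomology class is a derivation, which kills $p$-th powers of even classes. After replacing the $y_i$ by powers, we may thus assume that they lift to $H^*(A)$. Let $K$ be the tensor product of the cones of the maps $y_i:\OO[-\deg y_i]\to\OO$ on $Z$.

The complex $K_\kappa$ is nonzero and bounded, and $\RG(K_\kappa)=\RH_\Lambda(\kappa,K_\kappa)$ is finite-dimensional. So $K_\kappa$ has finite injective dimension, and is perfect over $\Lambda$. Since $\Lambda$ is a finite extension of trivial modules, the thick subcategory generated by $K_\kappa$ contains $K_\kappa\otimes_\kappa\Lambda$. This is a nonzero sum of shifts of $\Lambda$. Hence $K_\kappa$ is a compact generator of $D(Z_\kappa)$. So is $E_\kappa\simeq\Lambda$.

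A perfect complex $P$ on $Z$ is a compact generator as soon as $P_\kappa$ is one. Indeed, each $L\in D(Z)$ is functorially a finite extension of shifts of $L\otimes_{R'}\kappa$, and $\RH(P,L\otimes_{R'}\kappa)=\RH(P_\kappa,L_\kappa)$. This shows that $P$ is compact. If $\RH(P,L)=0$, then $\RH(P_\kappa,L_\kappa)=\RH(P,L)\otimes_{R'}\kappa=0$, so $L_\kappa=0$ and $L=0$.

Consequently $K$ and $E$ generate the same thick subcategory. In particular, $E$ lies in the thick subcategory generated by $\OO$. So for every $L\in D(Z)$ the map
$$R'\otimes_A\RG(L)=\RG(E)\otimes_A\RG(L)\longrightarrow\RG(E\otimes L)=s^*L$$
is an equivalence. This is (E1).

Now let $M\in D^{\geq0}(A)$. The $A$-module $R'=\RG(E)$ is perfect, so $a^*M$ is bounded below. If $R'\otimes_AM'=0$ for some bounded below module $M'$, then $\RG(K)\otimes_AM'=0$. As the $y_i$ have positive degree, this forces $M'=0$. Thus $a^*$ is conservative on $D^+(A)$, and $M\simeq\RG(a^*M)$ by the triangle identity.

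Finally, the lowest nonzero cohomology sheaf of $a^*M$ is a representation of $N_\kappa$, so it has a nonzero invariant. Its degree is therefore at least $0$, and (E2) holds.
\end{pf}

This completes the proof of Theorem~\ref{tK}.
\end{pf}

\subsection{Pointed connected stacks}\label{sconn}

\noindent\textit{Proof of Theorem~\ref{iB}:}
The condition is necessary by (T2). Conversely, the base point of $\tau_{\leq n-1}F$ is an epimorphism, and the fibre of $\tau_{\leq n}F\to\tau_{\leq n-1}F$ over it is $K(\pi_n(F),n)$. By Theorem~\ref{tK}, Proposition~\ref{pcrit}(1) and induction, every $\tau_{\leq n}F$ is affine. So $F$ is affine by (T1) and (T3). \hfill$\Box$

\subsection{Stacks that are not connected}\label{snonconn}

\begin{prop}\label{pspace}
A noetherian algebraic space $S$ satisfying (N) is an affine stack.
\end{prop}

\begin{pf}
Consider derived algebraic spaces $Z$ with bounded coherent structure sheaf whose reduction is a closed subspace of $S$. We prove by noetherian induction that they are all EM.

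Assume that $Z$ is nonempty. We first find $f\in H^0(Z,\OO)$ with $Z_f$ nonempty and affine. Let $Z_1$ be an irreducible component of $Z_{\rm red}$, let $Z_2$ be the union of the others, and let $g$ be a function on $Z_1$ given by (N). Choose a nonzero function $h$ on $(Z_1)_g$ that vanishes on the subspace $Z_1\cap Z_2$. For large $m$, the function $g^mh$ extends to $Z_1$, vanishing outside $(Z_1)_g$ and on the subspace $Z_1\cap Z_2$. It then extends by zero to a function $f$ on $Z_{\rm red}$ with the required property.

The space $Z$ is obtained from $Z_{\rm red}$ by finitely many square-zero extensions. At each step, the obstruction to lifting $f^m$ has the form $mf^{m-1}\delta(f)$. Here $\delta(f)$ lies in a higher cohomology group of a coherent sheaf, and such a group is $f$-power torsion because $Z_f$ is affine. So a power of $f$ lifts to $Z$, and we rename it $f$.

View $Z$ over $\ZZ[t]$ by means of $f$. The base change $Z_f$ to $\ZZ[t^{\pm1}]$ is affine, hence EM. The derived base change to $\ZZ[t]/t$ is EM by induction. Both base changes have finite Tor-dimension. As in Proposition~\ref{ploc}, (E1) and (E2) therefore hold for coconnective modules over either ring. Any coconnective object $M$ sits in a triangle
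$$\colim_j\RH_{\ZZ[t]}(\ZZ[t]/t^j,M)\longrightarrow M\longrightarrow M[t^{-1}].$$
Each term of the colimit is a finite extension of the coconnective $\ZZ[t]/t$-module $\RH_{\ZZ[t]}(\ZZ[t]/t,M)$. Hence $Z$ is EM.

In particular $S$ is EM. If $S$ has affine diagonal, it is an affine stack by Proposition~\ref{pcrit}(2). This applies to noetherian quasi-affine schemes, which satisfy (N). In general, let $U\to S$ be an \'etale atlas. Then $U\times_SU$ is separated, \'etale and of finite type over $U$, so it is quasi-affine. Proposition~\ref{pcrit}(2) applies again.
\end{pf}

\noindent\textit{Proof of Theorem~\ref{iC}:}
Assume (N) and that $F$ has unipotent fibres. The stack $\tau_{\leq0}F=S$ is affine by Proposition~\ref{pspace}. Suppose that $\tau_{\leq n-1}F$ is affine. It has an atlas $V$ that lifts to a point $x\in F(V)$, and the base change of $\tau_{\leq n}F$ to $V$ is $K(\pi_n(F,x),n)$. We conclude as in \S\ref{sconn}.

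Conversely, assume that $F$ is affine. Let $Z\subset S$ be an integral closed subspace, and let $Z'$ be the complement of a nonempty affine open subscheme of $Z$. The closed substack $F_Z\subset F$ is affine by Proposition~\ref{pcrit}(1), hence EM. The ideal of $F_{Z'}$ in $F_Z$ is nonzero, so it has a nonzero section. This section is a map $F_Z\to\Ga$, and it factors through $\pi_0(F_Z)=Z$. We obtain a nonzero function $f$ on $Z$ vanishing on $Z'$, and $Z_f$ is nonempty and affine.

So (N) holds, and $S$ is an affine stack. For a geometric point $x\in F(K)$, the stack $F\times_S\Spec K$ is then affine, pointed and connected. Its homotopy sheaves are the $\pi_i(F,x)$, and they are unipotent by (T2). \hfill$\Box$

\medskip
\textit{Remark:} Condition (N) is weaker than being quasi-affine. It holds for every noetherian algebraic space that is quasi-finite over an affine scheme, such as the line with doubled origin.

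\section{Counterexamples}

Both examples are square-zero thickenings $X_0\subset X$ of an affine stack $X_0$ over $\QQ$. We show that $X_0\to X^{\af}$ is trivial on the fundamental group of $\QQ$-points. Since $X_0(\QQ)=X(\QQ)$ is not simply connected, $X$ cannot be affine.

\subsection{Finite presentation cannot be dropped}

Let $k=\QQ[\epsilon]/(\epsilon^2)$. Let $G=\Spec k[x_s]$, where $s$ runs over the finite words in the letters $0$ and $1$, with the group law
$$(x\cdot y)_s=x_s+y_s+\epsilon\,x_{s0}\,y_{s1}.$$
Associativity follows from $\epsilon^2=0$. The special fibre $G_0$ is a product of copies of $\Ga$.

\begin{prop}\label{pex1}
The stack $BG$ is not affine.
\end{prop}

\begin{pf}
Put $A=\OO(G^\bullet)$ and $A_0=\OO(G_0^\bullet)$. The kernel $I=\epsilon A$ of $A\to A_0$ has square zero, and is isomorphic to $A_0$ as a module. The cohomology $H^*(A_0)$ is the exterior algebra on the classes $e_s$ of the $x_s$. The connecting map $\delta:H^*(A_0)\to H^{*+1}(I)$ is a derivation, and $\delta(e_s)=\pm e_{s0}e_{s1}$.

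This derivation is injective in positive degrees. Given $\omega\neq0$ of positive degree, choose a longest word $s$ such that $e_s$ occurs in $\omega$. Write $\omega=e_s\alpha+\beta$, where $\alpha\neq0$ and neither $\alpha$ nor $\beta$ involves $e_s$. The terms of $\delta\omega$ divisible by $e_{s0}$ add up to $\pm e_{s0}e_{s1}\alpha$, which is nonzero.

So $H^*(A)$ is the direct sum of $\QQ$ and the image of $H^*(I)$. Choose a map of cosimplicial vector spaces $W\to I$ that identifies $H^*(W)$ with this image. Since $I^2=0$, the map $\QQ\oplus W\to A$ is an equivalence of cosimplicial $\QQ$-algebras. Its composite with $A\to A_0$ factors through $\QQ$. Hence $BG_0\to(BG)^{\af}$ is constant.
\end{pf}

\subsection{Flatness cannot be dropped}

Let $G=\Ga^2$ over $\QQ$. Let $V$ be the sum of two copies of the representation $(g_1,g_2)\mapsto\left(\begin{smallmatrix}1&g_1\\0&1\end{smallmatrix}\right)$. We have $H^{i}(G,V)=0$ for $i>2$, and $H^2(G,V)$ is the two-dimensional space of coinvariants $V_G$. Cup product with a generator of $H^2(G,\QQ)$ is the natural map $V^G\to V_G$, which is zero.

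Choose normalized cocycles $c_1,c_2\in V\otimes\OO(G^2)$ whose classes form a basis of $H^2(G,V)$. Let $U=\Spec(\QQ\oplus V)$, where $V^2=0$, with its action of $G$. View $c=(c_1,c_2)$ as a map $U\times G^2\to G$. Define a groupoid with objects $U$, arrows $(u,g):u\to ug$, and composition
$$(u,g)\cdot(ug,h)=\big(u,\ g+h+c(u,g,h)\big).$$
The values of $c$ lie in the square-zero ideal generated by $V$. Adding them to a group element therefore changes neither its action on $u$ nor the values of $c$. So the composition is well defined, and associativity is the cocycle identity.

This is a smooth groupoid of affine schemes. Its quotient $X$ is an Artin stack of finite type with affine diagonal, and is a square-zero thickening of $BG$.

\begin{prop}\label{pex2}
The stack $X$ is not affine.
\end{prop}

\begin{pf}
The cosimplicial algebra $\OO(U\times G^\bullet)$ of the nerve computes $\OO(X)$. It is a square-zero extension of $\OO(G^\bullet)$ by the Hochschild complex of $V$. The connecting map $\delta:H^1(G,\QQ)\to H^2(G,V)$ sends the two coordinates to $\pm[c_1]$ and $\pm[c_2]$, so it is bijective.

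Pass to commutative dg algebras by the Thom--Sullivan equivalence \cite{HS}. Then pull back along a quasi-isomorphism from the exterior algebra $\Lambda=\Lambda(\xi_1,\xi_2)$ to the model of $\OO(BG)$. We obtain a model $A\to\Lambda$ of $\OO(X)\to\OO(BG)$ which is surjective, with square-zero kernel $I$. Lifting $\xi_1$ and $\xi_2$, we write $A=\Lambda\oplus I$ as a graded algebra.

Let $Z^i$ and $B^i$ denote the cocycles and coboundaries of $I$. The sum of $I^{\geq3}$ and of a complement to $Z^2$ in $I^2$ is an acyclic dg ideal. After dividing by it, we may assume that $I^{\geq3}=0$. Then $\omega=\xi_1\xi_2$ is a cocycle of $A$. Choose a complement $L$ to $B^1$ in $I^1$, and put
$$A'=\QQ\oplus\QQ\omega\oplus Z^0\oplus L\oplus B^2.$$
This is a dg subalgebra, because $\omega Z^0\subset B^2$ by the vanishing of $V^G\to V_G$. Since $\delta$ is bijective, we have
$$H^0(A)=\QQ\oplus Z^0,\qquad H^1(A)=H^1(I),\qquad H^2(A)=\QQ\omega.$$
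So $A'\to A$ is a quasi-isomorphism.

The image of $A'$ in $\Lambda$ is $\QQ\oplus\QQ\omega$. Hence $BG\to X^{\af}$ factors through $\mathbb R\Spec(\QQ\oplus\QQ\omega)$. The $\QQ$-points of this stack form the rational $2$-sphere, which is simply connected.
\end{pf}

\subsection{Limits of these results}

On the stack $X$ of Proposition~\ref{pex2}, the only stabilizer is unipotent and every nonzero quasi-coherent sheaf has a nonzero section. So these two conditions do not characterize affine stacks, even among Artin stacks of finite type over a field. We do not have a criterion for Artin stacks whose inertia is not flat.

The stacks of Theorem~\ref{tsing} do not have flat homotopy sheaves. We do not know whether an example as in Proposition~\ref{pex1}, with a flat affine group scheme, exists over every singular noetherian ring. By Theorem~\ref{tK}, such a group can be neither commutative nor finitely presented.

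\end{document}
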